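\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\tilM}{\widetilde{M}}
\newcommand{\tilo}{\widetilde{\omega}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm_intro}{Theorem}
\newtheorem{cor_intro}[thm_intro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\begin{document}

\title[An integral primitive for cup products with volume classes]{An integral primitive for cup products \\ with bounded volume classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a Riemannian $n$-manifold with a bounded straightening. Bucher and Frigerio proved that the bounded cohomology class of a bounded $n$-form on $M$ has trivial cup product with all classes of positive degree. We give a short proof of their theorem. The second factor is represented by a continuous cocycle, and the integral of this cocycle in its first variable, against the form and over a straight simplex, is a bounded invariant primitive of the product. No decomposition of the volume cocycle is needed. The same formula applies directly to the bounded Euler class of $\mathrm{SL}(2,\R)$, without lattices or transfer.
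\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected Riemannian $n$-manifold with universal covering $\tilM$. A bounded straightening on $M$ is a coherent choice of a simplex $[x_0,\dots,x_j]$ for each tuple of points of $\tilM$, with a uniform bound on volumes when $j=n$ (see Definition~\ref{str:def}). One exists, for instance, when $n\geq 2$ and $M$ is complete with sectional curvature bounded above by a negative constant; see \cite[Section~3]{BF} for this and other examples. The integrals of a bounded form $\omega\in\Omega^n_b(M)$ over these simplices make up a bounded cocycle, whose class is denoted by $[\omega]_b\in H^n_b(M)$. The purpose of this note is to give a short proof of the following result of Bucher and Frigerio \cite[Theorem~1]{BF}, stated there for $k\geq 2$.

\begin{thm_intro}\label{main:thm}
Suppose that the Riemannian $n$-manifold $M$ is equipped with a bounded straightening. If $\omega\in\Omega^n_b(M)$ and $\beta\in H^k_b(M)$ with $k\geq 1$, then
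$$
[\omega]_b\cup\beta=0\quad\text{in}\ H^{n+k}_b(M)\ .
$$
\end{thm_intro}

It is a standard fact, valid on every manifold, that $\beta$ is represented by a bounded invariant cocycle $b\colon\tilM^{k+1}\to\R$ which is \emph{continuous}. We show that, up to sign, a primitive of the cup product is then given by
\begin{equation}\label{P:eq}
P(x_0,\dots,x_{n+k-1})=\int_{[x_0,\dots,x_n]} b(\,\cdot\,,x_n,\dots,x_{n+k-1})\,\tilo\ ,
\end{equation}
where $\tilo$ is the lift of $\omega$ and the dot marks the variable of integration. Boundedness and invariance can be read off the formula. The coboundary is computed by applying Stokes' Theorem once and the cocycle identity once.

The proof in \cite{BF} tiles $\tilM$ by the translates $\gamma F$ of a fundamental domain, and cuts the volume cocycle into non-invariant pieces, one for each tile. These pieces are shown to be cocycles, to be permuted by the deck group, and to satisfy a uniform $\ell^1$-estimate. Each is then multiplied by the cone of $b$ over an orbit point $\gamma o$, and the products are summed. We keep the two ideas behind that construction: to cone off $b$, and to exploit that all top-degree forms are closed. The simplification comes from taking the point of integration itself as the apex of the cone. The fundamental domain, both families of non-invariant cochains, the $\ell^1$-estimate and the integration of discontinuous forms then become unnecessary. Freezing the apex at $\gamma o$ on each tile $\gamma F$ turns \eqref{P:eq} back into the primitive of \cite{BF}.

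Integrals of the type \eqref{P:eq} come from the work of Marasco \cite[Section~3]{Marasco}, who proved that the class of an exact $2$-form $d\varphi$ on a compact negatively curved manifold annihilates the classes of positive degree. He integrates $b(\,\cdot\,,x_1,\dots,x_k)\,\widetilde{\varphi}$ along $[x_0,x_1]$, for a smooth cocycle $b$, and uses the coboundary of this cochain to correct an unbounded primitive of the cup product. Stokes' Theorem leaves a term that he controls by bounding the derivatives of $b$. Our computation of $\delta P$ is his, moved from degree one to degree $n$. What we add is the observation that in top degree the Stokes term vanishes, so that the integral is already the required primitive, and neither compactness nor any bound on derivatives is needed.

Products in which both factors come from differential forms are studied by Frigerio and Milizia \cite{FM}. Cup products do not vanish in general, even for free groups: Monod and Zhou \cite[Theorem~C]{MZ} have recently found classes in $H^2_b(F_2)$ all of whose powers are non-zero.

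Since \eqref{P:eq} involves no auxiliary choice, $P$ is invariant under any group that preserves $b$, $\tilo$ and the straightening, whether discrete or not. We thus also get a direct proof of the following known statement.

\begin{cor_intro}\label{euler:cor}
The bounded Euler class $e_b\in H^2_{cb}(\mathrm{SL}(2,\R))$ satisfies $e_b\cup\beta=0$ for all $\beta\in H^k_{cb}(\mathrm{SL}(2,\R))$, $k\geq 1$.
\end{cor_intro}

The case $\beta=e_b$ goes back to Morita and to Burger and Monod; see the references in \cite{BF}, where it is recovered by transfer from a uniform lattice. For general $\beta$, see Ott \cite[Theorem~1]{Ott}.

\subsection*{Plan of the paper}
Sections~\ref{bc:sec} and~\ref{str:sec} contain the definitions and the standard lemma on continuous representatives, with a proof for completeness. Theorem~\ref{main:thm} and Corollary~\ref{euler:cor} are proved in Section~\ref{cup:sec}.

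\section{Bounded cohomology}\label{bc:sec}

Throughout, coefficients are real and $\Gamma$ is the deck group of $\tilM\to M$.

\subsection{Singular cochains}
A singular cochain is \emph{bounded} if it is bounded as a function on the set of singular simplices. Such cochains form a complex, with cohomology $H^\bullet_b(M)$. We identify singular cochains on $M$ with $\Gamma$-invariant singular cochains on $\tilM$.

\subsection{Vertex cochains}
As in \cite{BF}, a \emph{vertex $j$-cochain} on $M$ is a bounded function $\tilM^{j+1}\to\R$ that is invariant under the diagonal action of $\Gamma$. For vertex cochains $f,g$ of degrees $j,l$, one sets
\begin{align*}
\delta f(x_0,\dots,x_{j+1})&=\sum_{i=0}^{j+1}(-1)^i f(x_0,\dots,\widehat{x}_i,\dots,x_{j+1})\ ,\\
(f\cup g)(x_0,\dots,x_{j+l})&=f(x_0,\dots,x_j)\,g(x_j,\dots,x_{j+l})\ .
\end{align*}
Write $\nu(\sigma)$ for the tuple of vertices of a singular simplex $\sigma$ of $\tilM$. The map $f\mapsto f\circ\nu$ takes vertex cochains to bounded singular cochains on $M$, and respects $\delta$ and $\cup$. In this way each vertex cocycle represents a class in $H^\bullet_b(M)$.

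\begin{lemma}\label{cont:lem}
Every class in $H^k_b(M)$, $k\geq 1$, is represented by a continuous vertex cocycle.
\end{lemma}

This holds for all connected smooth manifolds \cite[Theorem~3.5]{Loeh}; see also \cite[Section~2.3]{Gromov} and \cite[Theorem~7.4.5]{Monod}. In Subsection~\ref{cont:sub} we recall an elementary proof for manifolds with a straightening.

\section{Straightenings}\label{str:sec}

We use the notion introduced in \cite[Definition~3.1]{BF}.

\begin{defn}\label{str:def}
A \emph{straightening} on $M$ assigns $\Gamma$-equivariantly to each tuple $(x_0,\dots,x_j)\in\tilM^{j+1}$, $j\geq 0$, a singular simplex $[x_0,\dots,x_j]\colon\Delta^j\to\tilM$, so that:
\begin{enumerate}
\item $[x_0,\dots,x_j]$ is a $C^1$ map;
\item its $i$-th face is $[x_0,\dots,\widehat{x}_i,\dots,x_j]$;
\item each singular simplex $\sigma$ of $\tilM$ is homotopic to $[\nu(\sigma)]$, through homotopies that commute with the action of $\Gamma$ and with passing to faces.
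\end{enumerate}
It is \emph{bounded} if, for some constant $D$,
\begin{enumerate}
\item[(4)] $\int_{\Delta^n}|\det ds|\leq D$ whenever $s=[x_0,\dots,x_n]$, the determinant being taken in orthonormal frames.
\end{enumerate}
\end{defn}

\subsection{Bounded classes from top-degree forms}
For a continuous $n$-form $\alpha$, let $\|\alpha\|_\infty$ be the supremum of $|\alpha|$ on orthonormal frames. The space $\Omega^n_b(M)$ consists of the smooth $n$-forms on $M$ of finite norm. Given a bounded straightening, every continuous $n$-form $\alpha$ on $\tilM$ satisfies
\begin{gather}
\Bigl|\int_{[x_0,\dots,x_n]}\alpha\,\Bigr|\leq D\,\|\alpha\|_\infty\ ,\label{bound:eq}\\
\sum_{i=0}^{n}(-1)^i\int_{[x_0,\dots,\widehat{x}_i,\dots,x_{n+1}]}\alpha=(-1)^n\int_{[x_0,\dots,x_n]}\alpha\ .\label{stokes:eq}
\end{gather}
The inequality is immediate from property~(4). The equality says that $\alpha$ integrates to zero over the boundary of $[x_0,\dots,x_{n+1}]$. For smooth $\alpha$ this is Stokes' Theorem, as $d\alpha=0$ in top degree. The general case follows by approximating $\alpha$ with smooth forms, uniformly on the compact image of the simplex.

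In particular, if $\omega\in\Omega^n_b(M)$ has lift $\tilo$, then
$$
I(\tilo)(x_0,\dots,x_n)=\int_{[x_0,\dots,x_n]}\tilo
$$
is a vertex cocycle. By definition, $[\omega]_b$ is the class that it represents.

\subsection{Continuous representatives}\label{cont:sub}
The following is the usual averaging argument (compare \cite{Frigerio} and \cite[Section~2.3]{Marasco}). It involves neither differential forms nor the volume bound.

\begin{proof}[Proof of Lemma~\ref{cont:lem} when $M$ has a straightening]
Let $z$ be a bounded singular $k$-cocycle. By property~(2), $a(x_0,\dots,x_k)=z([x_0,\dots,x_k])$ is a vertex cocycle. It represents the class of $z$, because the prism operator of the homotopies in~(3) is equivariant and sends a $(k-1)$-simplex to a signed sum of $k$ simplices.

Take a partition of unity on $M$ subordinate to a locally finite cover by open balls, each with a marked point. Lift it to a partition of unity $\{\rho_V\}$ on $\tilM$, indexed by the lifted balls $V$, with marked points $o_V$. The formal convex combination $\overline{x}=\sum_V\rho_V(x)\,o_V$ is locally finite and equivariant in $x$. Extended multilinearly to formal convex combinations, $a$ is still a bounded invariant cocycle. Hence $b(x_0,\dots,x_k)=a(\overline{x}_0,\dots,\overline{x}_k)$ is a continuous vertex cocycle. The prism identity gives $b-a=\delta h$, where $h$ is the vertex cochain
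\[
h(x_0,\dots,x_{k-1})=\sum_{i=0}^{k-1}(-1)^i a(x_0,\dots,x_i,\overline{x}_i,\dots,\overline{x}_{k-1})\ .\qedhere
\]
\end{proof}

\section{Cup products with top-degree forms}\label{cup:sec}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Represent $\beta$ by a continuous vertex cocycle $b$, and define $P$ by \eqref{P:eq}. Since $\Gamma$ preserves $b$, $\tilo$ and the straightening, $P$ is $\Gamma$-invariant, and by \eqref{bound:eq} it is bounded by $D\|b\|_\infty\|\omega\|_\infty$. Moreover,
\begin{align*}
\delta P(x_0,\dots,x_{n+k})
&=\sum_{i=0}^{n}(-1)^i\int_{[x_0,\dots,\widehat{x}_i,\dots,x_{n+1}]} b(\,\cdot\,,x_{n+1},\dots,x_{n+k})\,\tilo\\
&\quad+\sum_{i=n+1}^{n+k}(-1)^i\int_{[x_0,\dots,x_n]} b(\,\cdot\,,x_n,\dots,\widehat{x}_i,\dots,x_{n+k})\,\tilo\\
&=\int_{[x_0,\dots,x_n]}\ \sum_{i=n}^{n+k}(-1)^i\, b(\,\cdot\,,x_n,\dots,\widehat{x}_i,\dots,x_{n+k})\,\tilo\\
&=(-1)^n\,b(x_n,\dots,x_{n+k})\int_{[x_0,\dots,x_n]}\tilo\ .
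\end{align*}
In the second equality, \eqref{stokes:eq} turns the first sum into the term $i=n$. The third equality is the cocycle identity $\delta b(\,\cdot\,,x_n,\dots,x_{n+k})=0$. Thus $I(\tilo)\cup b=(-1)^n\delta P$, and so $[\omega]_b\cup\beta=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{euler:cor}]
Let $G=\mathrm{SL}(2,\R)$. By \cite[Theorem~7.4.5]{Monod}, the complex of bounded continuous $G$-invariant functions on the powers of $\mathbb{H}^2$ computes $H^\bullet_{cb}(G)$. The isomorphism is induced by evaluation along an orbit, so it respects cup products. Represent $\beta$ by a cocycle $b$ of this complex.

In the hyperboloid model, let $[x_0,\dots,x_j]$ send $(t_0,\dots,t_j)\in\Delta^j$ to the radial projection of $\sum_i t_ix_i$. These simplices are $G$-equivariant, compatible with faces, and jointly smooth in the $t_i$ and the $x_i$. The triangles have area at most $\pi$, and if $\tilo$ is the area form, then $I(\tilo)$ represents a non-zero multiple of $e_b$. The function $P$ of \eqref{P:eq} is now continuous, and the preceding proof applies with $G$ in place of $\Gamma$.
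\end{proof}

\begin{thebibliography}{Mon01}

\bibitem[BF26]{BF}
M.~Bucher and R.~Frigerio, \emph{Cup products with volume classes in bounded cohomology}, arXiv:2611.32555 (2026).

\bibitem[Fri11]{Frigerio}
R.~Frigerio, \emph{(Bounded) continuous cohomology and Gromov's proportionality principle}, Manuscripta Math. \textbf{134} (2011), 435--474.

\bibitem[FM26]{FM}
R.~Frigerio and F.~Milizia, \emph{On the cup product of De Rham classes in bounded cohomology}, arXiv:2607.03264 (2026).

\bibitem[Gro82]{Gromov}
M.~Gromov, \emph{Volume and bounded cohomology}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{56} (1982), 5--99.

\bibitem[L\"oh06]{Loeh}
C.~L\"oh, \emph{Measure homology and singular homology are isometrically isomorphic}, Math. Z. \textbf{253} (2006), 197--218.

\bibitem[Mar22]{Marasco}
D.~Marasco, \emph{Cup product in bounded cohomology of negatively curved manifolds}, arXiv:2202.04419 (2022).

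\bibitem[Mon01]{Monod}
N.~Monod, \emph{Continuous bounded cohomology of locally compact groups}, Lecture Notes in Mathematics, vol.~1758, Springer, Berlin, 2001.

\bibitem[MZ26]{MZ}
N.~Monod and Z.~Zhou, \emph{Johnson's dimension problem, bounded cohomology of free groups, and a convex splitting}, arXiv:2612.34396 (2026).

\bibitem[Ott18]{Ott}
A.~Ott, \emph{Transgression in bounded cohomology and a conjecture of Monod}, arXiv:1811.07558 (2018).

\end{thebibliography}

\end{document}
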